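\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title[The LWR limit with reaction time]{Sharp thresholds for the LWR limit of car-following models with reaction time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Lighthill--Whitham--Richards equation from car-following models with a reaction time of mean $\tau$, including the optimal velocity model and Newell's delayed model. For a concave velocity function with Lipschitz constant $L$, the cars converge at an algebraic rate to the particle paths of the entropy solution whenever $2L\tau<1$. This is the linear string stability condition, and the limit can fail as soon as $2L\tau>1$. Earlier derivations needed a comparison principle, and hence a smaller reaction time. We show that without concavity their thresholds cannot be improved.
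\end{abstract}

\maketitle

\section{Introduction}

We study the car-following system
\begin{equation}\label{eq:model}
\dot x_i(t)=\int_{[0,\infty)} V\bigl(y_i(t-s)\bigr)\,K(ds),\qquad y_i=x_{i+1}-x_i,\qquad i\in\Z .
\end{equation}
Here $x_i$ is the position of car $i$, and $y_i$ is its headway. The velocity function $V\colon\R\to\R$ is nondecreasing and $L$-Lipschitz. The probability measure $K$ describes the time a driver needs to react. The choice $K=\delta_\tau$ gives Newell's model \cite{newell}, and $K(ds)=ae^{-as}ds$ gives the optimal velocity model $\ddot x_i=a(V(y_i)-\dot x_i)$ of Bando et al.~\cite{bando}. We write $\tau$ for the mean of $K$, so that $\tau=1/a$ in the second case.

On large scales, \eqref{eq:model} is expected to follow the Lighthill--Whitham--Richards (LWR) equation \cite{lw,richards}
\begin{equation}\label{eq:lwr}
\partial_t\rho+\partial_x\bigl(\rho V(1/\rho)\bigr)=0 .
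\end{equation}
The particle paths $t\mapsto X(t,m)$ of its entropy solution, labelled by mass, form the viscosity solution of
\begin{equation}\label{eq:hj}
\partial_tX=V(\partial_mX).
\end{equation}

The linearization of \eqref{eq:model} at a uniform flow damps disturbances along the platoon precisely when $2\tau V'\le1$ \cite{chandler,lee,bando}. This \emph{string stability} condition is the natural candidate for the range of validity of \eqref{eq:lwr}. The rigorous derivations known to us stop well short of it. They require $4L\tau\le1$ for the optimal velocity model \cite{fs} and $eL\tau<1$ for Newell's model \cite{firozaly}. Beyond these values cars overshoot, and the comparison principle behind those proofs is lost. We determine whether the LWR limit survives in the remaining range.

Our starting point is an idea of Ørke \cite{orke}, developed for a first-order particle scheme. He interpolates the particle velocities linearly, so that the discrete density solves a continuity equation \emph{exactly}. The error is then controlled by an entropy inequality for that equation and by the defect between its flux and the true one. We adapt this to \eqref{eq:model} in three steps.
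\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{Interpolation}. In the mass variable, the headway $y$ and the interpolated velocity $w$ satisfy $\partial_ty=\partial_mw$. The flux defect is $V(y)-w$.
\item \emph{Entropy inequality}. We give up the full family of Kruzhkov inequalities used in \cite{orke}. A single entropy, a primitive of $V$, is dissipated throughout the range $2L\tau<1$, and its dissipation controls the defect.
\item \emph{Stability}. Kuznetsov's lemma is replaced by a relative entropy estimate whose weight measures how far a car lags behind its particle path.
\end{enumerate}

\subsection{Main results}

Throughout, $\tau>0$ and $\int e^{\beta_0s}K(ds)<\infty$ for some $\beta_0>0$. The data consist of positions $x_i(0)$ and continuous headway histories $y_i\colon(-\infty,0]\to[b_0,b_1]$, where $0<b_0\le b_1$ and $y_i(0)=x_{i+1}(0)-x_i(0)$. For the optimal velocity model this allows arbitrary initial velocities in $(V(b_0),V(b_1))$. Unless stated otherwise, $X$ is the solution of \eqref{eq:hj} whose initial value is the linear interpolant of $i\mapsto x_i(0)$.

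\begin{theorem}[Main Theorem]\label{thm:main}
Let $V$ be concave and bounded above, and let $2L\tau<1$. Then for all $T\ge0$,
\begin{equation}\label{eq:main}
\sup_{i\in\Z}|x_i(T)-X(T,i)|\le C(1+T)^{14/15}.
\end{equation}
If no car overtakes its leader up to time $T$, that is, if $y_i\ge0$ on $[0,T]$ for all $i$, then the exponent $14/15$ can be replaced by $3/4$. The constant $C$ depends only on $V$, $L$, $K$, $b_0$ and $b_1$.
\end{theorem}

The data need not be small, close to equilibrium, or of bounded variation. Rescaling gives the macroscopic limit.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, let $X$ solve \eqref{eq:hj} with initial value $X_0$, where $b_0\le X_0'\le b_1$. For $0<h\le1$, start the cars at $x_i(0)=X_0(ih)/h$ with any histories as above, and put $x_i^h(t)=hx_i(t/h)$. Then
\[
\sup_{i\in\Z}|x_i^h(t)-X(t,ih)|\le C(1+t)\,h^{1/15}.
\]
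In the absence of overtaking the rate is $h^{1/4}$. In particular, $h\sum_i\delta_{x_i^h(t)}$ converges vaguely to the entropy solution $\rho(t)$ of \eqref{eq:lwr}.
\end{corollary}

We say that \emph{the LWR limit fails} if some data as above satisfy
\[
\liminf_{t\to\infty}\,t^{-1}\sup_i|x_i(t)-X(t,i)|>0 .
\]
The relevant constant for nonconcave $V$ is
\[
\tau_*\coloneqq\inf_{\beta>0}\frac1\beta\int e^{\beta s}K(ds).
\]
It equals $4\tau$ for the optimal velocity model and $e\tau$ for Newell's model.

\begin{theorem}\label{thm:sharp}
The LWR limit fails in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $V$ is smooth near some $y^0>0$, with $V''(y^0)\ne0$ and $2\tau V'(y^0)>1$.
\item $V(y)=\min\{1,L(y-\ell)_+\}$ with $\ell>\tau+1$, and $L\tau_*>1$.
\item $V(y)=\tanh(y-2)+\tanh2$ and $K=\delta_\tau$, with $0.48\le\tau\le0.5$.
\end{enumerate}
In each case there is a counterexample whose headways stay in a compact subset of $(0,\infty)$.
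\end{theorem}

In these counterexamples the initial positions lie within a bounded distance of a function homogeneous of degree one. The rescaled data therefore converge, while the rescaled cars do not converge to the LWR particle paths.

\subsection{Illustrative example}\label{subsec:example}

Case (iii) uses the velocity function of \cite{bando}, for which $L=1$. It shows that a string stable model can carry a shock which violates the entropy condition. Explicit waves of the kind below are known \cite{hns,tk}; we only need to locate a nonentropic one.

After subtracting $2i+t\tanh2$ from $x_i$, we may take $V=\tanh$. For $-1<v_1<v_2<1$, let $p_j=\operatorname{artanh}v_j$ and
\[
x_i(t)=\tfrac12\log\bigl(e^{2(p_1i+v_1t)}+e^{2(p_2i+v_2t)}\bigr).
\]
With $\zeta=e^{2(p_2-p_1)i+2(v_2-v_1)t}$ and $\zeta'=\zeta(1-v_1)/(1-v_2)$, one computes
\[
\dot x_i=\frac{v_1+v_2\zeta}{1+\zeta},\qquad \tanh y_i=\frac{v_1+v_2\zeta'}{1+\zeta'} .
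\]
Hence $\dot x_i(t+\tau)=\tanh y_i(t)$ provided that
\[
\tau=\frac1{2(v_2-v_1)}\log\frac{1-v_1}{1-v_2}.
\]
Fix $v_2=0.3$. The right-hand side is $0.476\ldots$ at $v_1=-0.5$ and $0.515\ldots$ at $v_1=-0.3$. So every $\tau$ in (iii) is attained with $v_1\in[-0.5,-0.3]$.

Since $|\operatorname{artanh}v|\le|v|\log3$ for $|v|\le\frac12$, we have
\[
c\coloneqq\frac{v_2-v_1}{p_2-p_1}\ge\frac1{\log3}>0.91=V'(p_2).
\]
Thus some $p\in(p_1,p_2)$ satisfies $V(p)-cp>v_2-cp_2=v_1-cp_1$. As $X(0,m)\ge pm$, comparison gives $X(t,m)\ge pm+V(p)t$. For $i=-ct+O(1)$ we obtain
\[
X(t,i)\ge(V(p)-cp)t-O(1),\qquad x_i(t)=(v_2-cp_2)t+O(1).
\]
The original headways lie in $[2+p_1,2+p_2]$, and Theorem~\ref{thm:sharp}(iii) follows.

\subsection{Comparison to earlier derivations}

For drivers who react instantly, convergence to \eqref{eq:lwr} is well understood \cite{dr,hr}. Rates of order $1/2$ are proved in \cite{mrs,orke}. Recent work treats nonmonotone velocities \cite{difrancesco} and fully discrete schemes \cite{dfir}.

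With a reaction time, the closest results are those of Forcadel and Salazar \cite{fs} and Firozaly \cite{firozaly} quoted above. They do not need concavity. Firozaly also gives a counterexample for larger delays. To our knowledge, Theorem~\ref{thm:main} is the first derivation of \eqref{eq:lwr} from these models beyond the reach of a comparison principle.

That one entropy selects the right solution for a strictly convex flux is due to Panov \cite{panov}; see also De Lellis, Otto and Westdickenberg \cite{dow}. From \cite{dow} we borrow the device of testing the entropy inequality with a function of the gap between a potential and a test function. We combine it with the relative entropy method \cite{dafermos}. Our estimate has to be quantitative, allow affine pieces of $V$, and work without a uniform bound on the headways.

\subsection{Application to traffic modelling}

The thresholds for the two classical models are as follows.
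\begin{center}
\begin{tabular}{lcc}
 & optimal velocity & Newell\\ \hline
previously known range & $a\ge4L$ & $L\tau<1/e$\\
limit holds for concave $V$ & $a>2L$ & $L\tau<1/2$\\
limit fails for some concave $V$ & $a<2L$ & $L\tau>1/2$\\
limit fails for some nonconcave $V$ & $a<4L$ & $L\tau>1/e$
\end{tabular}
\end{center}
The threshold $1/2$ is also sharp for individual velocity functions. Suppose that $V$ is bounded above, smooth with $V''<0$ on $(0,\infty)$, and continued by its tangent line on $(-\infty,0]$. Then the limit holds for all data if $2\tau V'(0)<1$, and it fails if $2\tau V'(0)>1$.

Concavity on all of $\R$ means that a car which comes too close to its leader may back off. Theorem~\ref{thm:sharp}(ii) shows that cutting $V$ off at zero can change the limit: cars overshoot into a queue and remain packed above the jam density.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the background. The continuity equation and the entropy inequality are derived in Section~\ref{sec:pde}, and the resulting a priori bounds in Section~\ref{sec:apriori}. Section~\ref{sec:rate} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:failure} the remaining counterexamples. Section~\ref{sec:conclusion} lists what is left open.

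\section{Preliminaries}\label{sec:prelim}

\subsection{The LWR equation in the mass variable}

We use the following standard facts \cite{cl,lions}. If $b_0\le X_0'\le b_1$, then \eqref{eq:hj} has a unique Lipschitz viscosity solution with initial value $X_0$. It satisfies the equation and the bounds $b_0\le\partial_mX\le b_1$ almost everywhere. The solution map preserves order and commutes with the addition of constants. For concave $V$, the Hopf--Lax formula reads
\begin{equation}\label{eq:hopflax}
X(t,m)=\min_{q\in[0,L]}\bigl\{X_0(m+qt)+tV^*(q)\bigr\},\qquad V^*(q)=\sup_{y\in\R}\bigl(V(y)-qy\bigr).\end{equation}
The pushforward of Lebesgue measure under $X(t,\cdot)$ is the entropy solution $\rho(t)$ of \eqref{eq:lwr} with the corresponding initial density \cite{wagner}.

\subsection{The particle system}

Put
\[
u_i=V(y_i),\qquad w_i(t)=\int u_i(t-s)K(ds),\qquad d_i=w_{i+1}-w_i .
\]
Then \eqref{eq:model} reads $\dot x_i=w_i$, and $\dot y_i=d_i$. Since $V$ is Lipschitz, Picard iteration in the supremum norm gives a unique global $C^1$ solution with $\sup_{i,\,t\le T}|y_i(t)|<\infty$ for every $T$. By Gronwall's inequality, this supremum is bounded in terms of $T$, $V$, $b_0$ and $b_1$. We shall also use the tail function
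\[
k(s)=K((s,\infty)),\qquad \int_0^\infty k\,ds=\tau .
\]

\subsection{Relative entropy}

From here to the end of Section~\ref{sec:rate}, the assumptions of Theorem~\ref{thm:main} are in force. We exclude the trivial case of constant $V$. The letters $C$ and $c$ denote positive constants with the dependence stated in that theorem.

Let $P'=V$. Given $y\in\R$ and $\bar y\in[b_0-1,b_1+1]$, write
\begin{equation}\label{eq:notation}
\begin{gathered}
u=V(y),\qquad \bar u=V(\bar y),\qquad \eta=y-\bar y,\qquad v=u-\bar u,\\
e=P(y)-P(\bar y)-\bar u\eta,\qquad e^*=\eta v-e .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:algebra}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $0\le e\le\eta v$ and $v^2\le2Le$.
\item $v\,(e-\frac12\eta v)\ge0$.
\item If $\eta\le0$, then $|\eta|\le C(1+|u|)$ and $e\le C(1+u^2)$.
\item If $y\le M$ and $M\ge1$, then $(e^*)^2\le Ce\,(M+u^2)$.
\end{enumerate}
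\end{lemma}

\begin{proof}
We have $e=\int_{\bar y}^y(V(s)-\bar u)\,ds$ and $v^2/2=\int_{\bar y}^y(V(s)-\bar u)V'(s)\,ds$. Since $0\le V'\le L$, this gives (i). The graph of $V$ lies above its chords, so $e\ge\eta v/2$ when $\eta\ge0$ and $e\le\eta v/2$ when $\eta\le0$. This is (ii). A nonconstant, nondecreasing, concave function tends to $-\infty$ at least linearly as $y\to-\infty$, which together with (i) yields (iii).

For (iv), suppose first that $\eta\ge0$. Then $0\le e^*\le e$. Also $e^*\le\eta v\le CM$, because $V$ is bounded above. If $\eta\le0$, then $(e^*)^2\le\eta^2v^2\le2Le\eta^2$, and (iii) applies.
\end{proof}

\section{PDE formulation}\label{sec:pde}

\subsection{The continuity equation}

For $m=i+s$ with $0\le s<1$, define
\[
x(t,m)=x_i+sy_i,\qquad y=\partial_mx=y_i,\qquad w=\partial_tx=w_i+sd_i,\qquad u=u_i .
\]
The function $w$ is Lipschitz in $m$, and
\begin{equation}\label{eq:continuity}
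\partial_ty=\partial_mw .
\end{equation}
While the cars are ordered, \eqref{eq:continuity} is the continuity equation of \cite{orke} written in the mass variable. Unlike its Eulerian form, it remains meaningful after overtaking. The flux defect is
\[
\delta\coloneqq u-w=r_i-sd_i,\qquad\text{where } r_i\coloneqq u_i-w_i .
\]

\subsection{Entropy inequality}

The next proposition is the only place where the condition $2L\tau<1$ is used. The function $B$ in it is a memory term of Lyapunov--Krasovskii type.

\begin{proposition}\label{prop:entropy}
There are a constant $\gamma>0$, with the same dependence as $C$, and nonnegative functions $B$, $S$, $D$, bounded on bounded time intervals, such that
\begin{equation}\label{eq:entropy}
\partial_t\bigl(P(y)+B\bigr)-\partial_m\bigl(\tfrac12w^2+S\bigr)\le-\gamma D\qquad\text{a.e.}
\end{equation}
Moreover, $B$ is locally Lipschitz in $t$, $S$ is Lipschitz in $m$, and
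\begin{equation}\label{eq:control}
B(0,\cdot)\le C,\qquad B,\ S,\ (\partial_mw)^2\le D,\qquad \delta^2\le2D .
\end{equation}
\end{proposition}

\begin{proof}
Put $S=\frac12s(1-s)d_i^2$, which vanishes at integer $m$. On the cell $(i,i+1)$,
\begin{equation}\label{eq:cell}
\partial_tP(y)-\partial_m\bigl(\tfrac12w^2+S\bigr)=(r_i-sd_i)d_i-\bigl(\tfrac12-s\bigr)d_i^2=r_id_i-\tfrac12d_i^2 .
\end{equation}
We now omit the index $i$. Since $r(t)=\int(u(t)-u(t-s))K(ds)$ and $\dot y=d$, Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:r}
|r(t)|\le L\int_0^tk(s)|d(t-s)|\,ds+Lb_1k(t)\le L\tau\sqrt{J(t)}+Lb_1k(t),
\end{equation}
where $J(t)=\tau^{-1}\int_0^tk(s)d(t-s)^2ds$. Let $\theta=1-2L\tau>0$. As $k^2\le k$, we obtain
\[
rd\le\frac{1-\theta}4(J+d^2)+\frac\theta{16}d^2+Ck .
\]
Choose $\beta\in(0,\beta_0)$ so small that the function
\[
n(t)=\frac1{4\tau}\int_t^\infty e^{\beta(s-t)}k(s)\,ds
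\]
satisfies $n(0)\le\frac14+\frac\theta{16}$. For a constant $\Lambda$ to be fixed, let
\[
B(t)=\int_0^tn(t-s)d(s)^2ds+\Lambda n(t).
\]
From $n'=-\beta n-k/(4\tau)$ we find
\[
\dot B=n(0)d^2-\beta B-\frac14J-\frac{\Lambda}{4\tau}k .
\]
If $\Lambda$ is large enough, it follows that
\[
rd-\tfrac12d^2+\dot B\le-\frac\theta8d^2-\frac\theta4J-\beta B-k .
\]
By \eqref{eq:r}, $r^2\le C(J+k)$. The right-hand side is therefore at most $-\gamma D$, with $D\coloneqq d^2+r^2+B$. Together with \eqref{eq:cell} this proves \eqref{eq:entropy}, and \eqref{eq:control} follows from the definitions.
\end{proof}

Let $\bar y(t,m)$ be a Lipschitz function with values in $[b_0-1,b_1+1]$. We use the notation \eqref{eq:notation} and put $\alpha=w-\bar u=v-\delta$. By \eqref{eq:continuity},
\begin{align*}
\partial_te&=\partial_tP(y)-\bar u\,\partial_mw-\eta\,\partial_t\bar u,\\
\partial_m\bigl(\tfrac12\alpha^2\bigr)&=\partial_m\bigl(\tfrac12w^2\bigr)-\bar u\,\partial_mw-\alpha\,\partial_m\bar u .
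\end{align*}
Hence \eqref{eq:entropy} has the relative form
\begin{equation}\label{eq:relative}
\partial_t(e+B)-\partial_m\bigl(\tfrac12\alpha^2+S\bigr)\le-\gamma D-\eta\,\partial_t\bar u+\alpha\,\partial_m\bar u .
\end{equation}
The density is Lipschitz in $t$ and the flux is Lipschitz in $m$. We may thus integrate by parts against Lipschitz weights that decay exponentially.

\section{A priori bounds}\label{sec:apriori}

Theorem~\ref{thm:main} is clear for bounded $T$, so we assume from now on that $T$ exceeds a large constant. For $m_0\in\R$, let
\[
\psi(m)=\sqrt{1+(m-m_0)^2/T^2},\qquad \phi=e^{-\psi}.
\]
Then $|\psi'|\le1/T$, $|\psi''|\le1/T^2$ and $\int\phi\,dm\le CT$.

\begin{proposition}\label{prop:apriori}
We have $|u|+|w|\le C\sqrt T$ on $[0,T]\times\R$. For every interval $I$ of length $T$,
\begin{equation}\label{eq:apriori}
\sup_{0\le t\le T}\int_I(u^2+w^2)\,dm+\int_0^T\!\!\int_ID\,dm\,dt\le CT,\qquad \int_0^T\!\!\int_Iu^6\,dm\,dt\le CT^3 .
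\end{equation}
\end{proposition}

\begin{proof}
Take $\bar y\equiv b_0$ and $m_0\in I$, and let $E(t)=\int\phi(e+B)\,dm$. Since $\alpha^2\le4Le+4D$, inequality \eqref{eq:relative} gives
\[
E'+\gamma\int\phi D\,dm\le\frac CT\Bigl(E+\int\phi D\,dm\Bigr).
\]
For large $T$ the last integral is absorbed on the left. As $E(0)\le CT$, Gronwall's inequality and Lemma~\ref{lem:algebra}(i) yield the first bound in \eqref{eq:apriori} for $u$ and $D$. Each $w_i(t)$ is an average of past values of $u_i$, so the bound for $w$ follows from Jensen's inequality. Because $u$ is constant on unit cells, we also get the pointwise bounds.

At each time,
\[
\sup_Iw^2\le\frac1T\int_Iw^2\,dm+2\|w\|_{L^2(I)}\|\partial_mw\|_{L^2(I)} .
\]
Consequently $\int_Iw^6\,dm\le CT(1+T\int_ID\,dm)$. Finally, $u^6\le C(w^6+\delta^6)$ and $\delta^6\le CT^2D$. Integrating in time completes the proof.
\end{proof}

The entropy gives little control over large gaps, since $V$ saturates. These are excluded by a barrier argument.

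\begin{lemma}\label{lem:gap}
If $u_i(t)\ge-N$ for all $i$ and all $t\le T$, where $N\ge1$, then $y_i(t)\le CN$ for all $i$ and all $t\le T$.
\end{lemma}

\begin{proof}
Define $\mu>0$ by $4\mu\int e^{\beta_0s}K(ds)=\beta_0$. If $Y=CN\ge2b_1$ with $C$ large, then
\[
V(Y)-V(y)\le\mu(Y-y)\qquad\text{whenever } y\le Y\text{ and }V(y)\ge-N .
\]
Indeed, for $y\le Y/2$ the left-hand side is at most $\sup V+N$. On $[Y/2,Y]$, concavity bounds the slope of $V$ by $2(\sup V-V(0))/Y$.

Let $t^*\le T$ be the largest time up to which all headways are at most $Y$. Fix $i$ and put $q=Y-y_i$. On $[0,t^*]$ we have $w_{i+1}\le V(Y)$, and therefore
\[
\dot q(t)\ge w_i(t)-V(Y)\ge-\mu\int q(t-s)K(ds).
\]
For $t\le0$ we have $Y/2\le q\le Y$, so $\dot q>-\beta_0q$ at $t=0$. Suppose that this inequality first fails at some $t\in(0,t^*]$. Then $q(t)>0$ and $q(t-s)\le2e^{\beta_0s}q(t)$ for all $s\ge0$. Hence $\dot q(t)\ge-\beta_0q(t)/2$, a contradiction.

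It follows that $q\ge e^{-\beta_0T}Y/2$ on $[0,t^*]$ for every $i$. The headways are Lipschitz in time uniformly in $i$, so $t^*=T$.
\end{proof}

Combining Proposition~\ref{prop:apriori}, Lemma~\ref{lem:gap} and Lemma~\ref{lem:algebra}(iii), we obtain
\begin{equation}\label{eq:M}
1+|y|+|u|+|w|\le M\qquad\text{on }[0,T]\times\R ,
\end{equation}
where $M=C\sqrt T$ in general. If there is no overtaking up to time $T$, then $u\ge V(0)$, and \eqref{eq:M} holds with $M=C$.

\section{Convergence rate}\label{sec:rate}

We first show that no car gets far ahead of its particle path. This only requires the bounds on the velocities and on the flux defect.

\begin{lemma}\label{lem:upper}
For all $i$, we have $x_i(T)\le X(T,i)+CT^{3/4}$.
\end{lemma}

\begin{proof}
Let $q\in[0,L]$ attain the minimum in \eqref{eq:hopflax} at $(T,i)$. Along the line $t\mapsto(t,m+q(T-t))$, the derivative of $x$ is $w-qy\le V^*(q)+|\delta|$. For almost every $m\in[i,i+\sqrt T]$ we therefore have
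\[
x(T,m)\le X(T,i)+b_1\sqrt T+\int_0^T|\delta|\bigl(t,m+q(T-t)\bigr)\,dt .
\]
These lines fill a region of area $T^{3/2}$, on which $\iint\delta^2\le CT$ by \eqref{eq:control} and \eqref{eq:apriori}. By Cauchy--Schwarz, the average of the last term over $m$ is at most $CT^{3/4}$. On the other hand, Lemma~\ref{lem:algebra}(iii) and \eqref{eq:apriori} give
\[
x(T,i)-x(T,m)\le C\int_i^{i+\sqrt T}(1+|u|)\,dm'\le CT^{3/4}.
\]
Add the two inequalities and average over $m$.
\end{proof}

The opposite bound must rule out nonentropic shocks. The following lemma takes the place of Kuznetsov's lemma.

\begin{lemma}\label{lem:weighted}
There is a constant $c_0>0$ with the following property. Let $t^*\le T$ and $\sigma,\lambda>0$ satisfy
\[
\sigma\le1,\qquad \kappa\coloneqq\frac{\sigma^2}{8L}\le1,\qquad \lambda M\le c_0\sigma .
\]
Let $\Phi$ and $\bar y=\partial_m\Phi$ be Lipschitz on $[0,t^*]\times\R$, with $\bar y\in[b_0-1,b_1+1]$. Assume that
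\[
\Sigma\coloneqq\bar u-\partial_t\Phi\ge\sigma,\qquad |\partial_m\bar u|\le\tfrac14\lambda\kappa,\qquad g\coloneqq e^{\lambda(\Phi-x)}\le\phi .
\]
Then the functional
\[
H(t)=\int g\,\bigl(e+B+\kappa+\lambda^{-1}\partial_m\bar u\bigr)\,dm
\]
satisfies
\begin{equation}\label{eq:H}
H(t^*)\le H(0)+C\lambda^3T^3/\sigma .
\end{equation}
If in addition $\lambda M^2\le c_0\sigma$, then $H(t^*)\le H(0)$.
\end{lemma}

\begin{proof}
We have $\partial_mg=-\lambda g\eta$ and $\partial_tg=-\lambda g(\Sigma+\alpha)$. The last two terms of \eqref{eq:relative}, multiplied by $g$, therefore contain a Jacobian:
\[
g(-\eta\,\partial_t\bar u+\alpha\,\partial_m\bar u)=\lambda^{-1}(\partial_t\bar u\,\partial_mg-\partial_m\bar u\,\partial_tg)-g\Sigma\,\partial_m\bar u .
\]
Its integral is a time derivative,
\[
\int(\partial_t\bar u\,\partial_mg-\partial_m\bar u\,\partial_tg)\,dm=\frac d{dt}\int\bar u\,\partial_mg\,dm=-\frac d{dt}\int g\,\partial_m\bar u\,dm .
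\]
This computation is legitimate because $\partial_mg$ is Lipschitz in $t$ and $\partial_tg$ is Lipschitz in $m$. Testing \eqref{eq:relative} with $g$, we arrive at $H'\le\int gF\,dm$, where
\begin{align*}
F={}&-\gamma D-\Sigma\bigl(\lambda(e+B+\kappa)+\partial_m\bar u\bigr)\\
&+\lambda\bigl(\tfrac12\eta\alpha^2-\alpha e\bigr)-\lambda\kappa\alpha+\lambda(\eta S-\alpha B).
\end{align*}

The term containing $\Sigma$ is at most $-\lambda\sigma(e+\frac34\kappa)$. Inserting $\alpha=v-\delta$ in the next term gives
\[
\tfrac12\eta\alpha^2-\alpha e=-v\bigl(e-\tfrac12\eta v\bigr)-\delta e^*+\tfrac12\eta\delta^2\le|\delta|e^*+CMD .
\]
Here we used Lemma~\ref{lem:algebra}(ii), which is the essential use of concavity, along with \eqref{eq:control} and \eqref{eq:M}. By Lemma~\ref{lem:algebra}(i) and the choice of $\kappa$,
\[
\kappa|\alpha|\le\kappa\sqrt{2Le}+\kappa|\delta|\le\frac\sigma4(e+\kappa)+\kappa|\delta| .
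\]
Also $|\eta S-\alpha B|\le CMD$. Altogether,
\[
F\le-(\gamma-C\lambda M)D+\lambda\sqrt{2D}\,(e^*+\kappa)-\lambda\sigma\bigl(\tfrac34e+\tfrac12\kappa\bigr).
\]
If $c_0$ is small, then $C\lambda M\le\gamma/2$. Young's inequality and Lemma~\ref{lem:algebra}(iv) then yield
\[
F\le C\lambda^2\bigl(e(M+u^2)+\kappa^2\bigr)-\lambda\sigma\bigl(\tfrac34e+\tfrac12\kappa\bigr)\le\lambda e\bigl(C_1\lambda u^2-\tfrac12\sigma\bigr),
\]
where $C_1$ does not depend on $c_0$. Taking $c_0\le1/(2C_1)$ proves the last assertion of the lemma.

In general, $F$ can be positive only where $u^2>\sigma/(2C_1\lambda)\ge1/(2C_1c_0)$. Since $V$ is bounded above, for small $c_0$ this forces $u\le-1$ and $y<\bar y$. Then $e\le Cu^2$ by Lemma~\ref{lem:algebra}(iii), and so
\[
F\le C\lambda^2u^4\le C\lambda^3u^6/\sigma .
\]
Summing \eqref{eq:apriori} over intervals of length $T$ gives $\int_0^T\!\int\phi u^6\,dm\,dt\le CT^3$. As $g\le\phi$, we obtain \eqref{eq:H}.
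\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, it remains to bound $x$ from below. Let $\sigma$ be small, to be chosen at the end, and set
\[
\eps=\sigma T,\qquad \lambda=\frac{\Lambda_1}{\sigma^3T},
\]
where $\Lambda_1\ge\max\{1,L\}$ is a constant fixed below. Let $X^\eps$ be the convolution of $X$ in $m$ with a standard mollifier supported in $[-\eps,\eps]$. Then $|X^\eps-X|\le b_1\eps$ and $|\partial_m^2X^\eps|+|\partial_t\partial_mX^\eps|\le C/\eps$. By Jensen's inequality, $\partial_tX^\eps\le V(\partial_mX^\eps)$.

Consider
\[
Z=X^\eps-2\sigma t-(b_1+1)\eps-x .
\]
We have $Z(0,\cdot)\le-\eps$, and $t\mapsto\sup_mZ(t,m)$ is continuous. If this supremum stays negative on $[0,T]$, then
\begin{equation}\label{eq:lower}
x(T,\cdot)\ge X(T,\cdot)-C\sigma T .
\end{equation}
Otherwise, let $t^*\le T$ be the first time at which it vanishes. Choose $m_0$ with $Z(t^*,m_0)\ge-1/\lambda$, centre $\psi$ at $m_0$, and put
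\[
\Phi=X^\eps-2\sigma t-(b_1+1)\eps-\psi/\lambda .
\]

We check the hypotheses on $\Phi$ in Lemma~\ref{lem:weighted}. First, $g=e^{\lambda Z}\phi\le\phi$ up to time $t^*$. Next, $|\psi'|/\lambda\le\sigma^3/\Lambda_1\le\min\{1,\sigma/L\}$, so $\bar y\in[b_0-1,b_1+1]$ and $\Sigma\ge\sigma$. Finally, $|\partial_m\bar u|\le C/\eps$ with $C$ independent of $\Lambda_1$, whereas $\lambda\kappa/4=\Lambda_1/(32L\eps)$. We fix $\Lambda_1$ so that the required inequality holds.

Since $g(0,\cdot)\le e^{-\lambda\eps}\phi$, we have $H(0)\le CTe^{-1/\sigma^2}$. At time $t^*$, the weight $g$ is at least $e^{-2}$ at $m_0$ and tends to zero at infinity. By Lemma~\ref{lem:algebra}(i) and (iii),
\[
c\le\int(\partial_mg)_+\,dm=\lambda\int g\,(-\eta)_+\,dm\le C\lambda\int g\,(1+e)\,dm .
\]
Therefore $H(t^*)\ge\int g(e+\frac34\kappa)\,dm\ge c\kappa/\lambda\ge c\sigma^5T$. Provided that $\lambda M\le c_0\sigma$, inequality \eqref{eq:H} now gives
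\begin{equation}\label{eq:contradiction}
c\,\sigma^5T\le CTe^{-1/\sigma^2}+C\sigma^{-10}.
\end{equation}

Take $\sigma=AT^{-1/15}$. Then $\sigma/\lambda=A^4T^{11/15}/\Lambda_1$ and $M=C\sqrt T$, so the proviso holds for large $T$. If $A$ is a sufficiently large constant, \eqref{eq:contradiction} is false for large $T$. Hence \eqref{eq:lower} holds, and \eqref{eq:main} follows.

If there is no overtaking, then $M=C$, and we take $\sigma=AT^{-1/4}$ instead. Now $\sigma/\lambda=A^4/\Lambda_1$, so $\lambda M^2\le c_0\sigma$ for large $A$. The last term of \eqref{eq:contradiction} is then absent, and the inequality is again false for large $T$. Thus \eqref{eq:lower} holds with $\sigma T=AT^{3/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Equation \eqref{eq:hj} is invariant under $X\mapsto hX(\cdot/h,\cdot/h)$. The rescaled interpolant of the initial positions is within $b_1h$ of $X_0$. The estimates therefore follow from Theorem~\ref{thm:main} with $T=t/h$ and the comparison principle. For the last statement, note that $h\sum_i\delta_{x_i^h(t)}$ is the pushforward of Lebesgue measure under $m\mapsto x^h_{\lfloor m/h\rfloor}(t)$, and that this map converges uniformly to $X(t,\cdot)$.
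\end{proof}

\begin{remark}
Let $V$ be any nondecreasing velocity function. Suppose that up to time $T$ all headways lie in $[b_0,b_1]$, and that on this interval $V$ is concave with slope at most $L<1/(2\tau)$. Outside the interval, replace $V$ by a function with slope $L$ on the left and slope zero on the right. This changes neither $x$ nor $X$, so the bound $C(1+T)^{3/4}$ applies.
\end{remark}

\section{Failure of the limit}\label{sec:failure}

Part (iii) of Theorem~\ref{thm:sharp} was proved in Section~\ref{subsec:example}. We now treat the other two.

\subsection{Stop-and-go waves}

Periodic waves bifurcating from uniform flow are familiar on ring roads; see for instance \cite{gsw}. We construct them for a general $K$ and observe that their mean velocity is not the one predicted by \eqref{eq:lwr}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $p=V'(y^0)$ and
\[
\hat K(\omega)=\int e^{-\ii\omega s}K(ds),\qquad \Theta(\omega)=-\frac{\operatorname{Im}\hat K(\omega)}\omega .
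\]
The function $\Theta$ is smooth and even, with $\Theta(0)=\tau$ and $\Theta(\infty)=0$. Since $V''(y^0)\neq0$, Sard's theorem lets us move $y^0$ slightly so that $1/(2p)$ is a regular value of $\Theta$. Let $\omega_0>0$ be the largest solution of $2p\Theta(\omega)=1$. Then $\hat K(\omega_0)\ne0$. The identity
\begin{equation}\label{eq:dispersion}
|p\hat K(\omega)+\ii\omega|^2-|p\hat K(\omega)|^2=\omega^2\bigl(1-2p\Theta(\omega)\bigr)
\end{equation}
shows that $R(\omega)=1+\ii\omega/(p\hat K(\omega))$ satisfies $R(\omega_0)=e^{\ii\nu_0}$ for some real $\nu_0$. It also shows that $|R|$ has nonzero derivative at $\omega_0$.

On the real space $H^1(\R/2\pi\Z)$, let $\mathcal M_{\nu,\omega}$ be the Fourier multiplier with symbol
\[
\mu_0=0,\qquad \mu_n=\frac{(e^{\ii n\nu}-1)\hat K(n\omega)}{\ii n\omega}\quad(n\ne0).
\]
At $(\nu_0,\omega_0)$ we have $p\mu_1=1$. The differential of the map
\[
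(\nu,\omega)\mapsto p\mu_1=\frac{e^{\ii\nu}-1}{R(\omega)-1}\in\mathbb C
\]
is invertible there, because $\operatorname{Re}(R'/R)\ne0$. Moreover, $p\mu_n\ne1$ at this point for $|n|\ge2$. Otherwise \eqref{eq:dispersion} would give $2p\Theta(n\omega_0)=1$, contradicting the choice of $\omega_0$.

Write $W(\theta)=\cos\theta+Z(\theta)$, where $Z$ contains only modes $|n|\ge2$, and define
\[
\mathcal F(\eps,\nu,\omega,Z)=W-\mathcal M_{\nu,\omega}\Bigl(W\int_0^1V'(y^0+s\eps W)\,ds\Bigr).
\]
This map takes values in the functions of mean zero. Near $(\nu_0,\omega_0)$ we have $|\mu_n|\le C/|n|$ and $|\nabla\mu_n|\le C$. Hence $\mathcal M_{\nu,\omega}$ is norm continuous and strongly $C^1$ in its parameters, and $\mathcal F$ is $C^1$. At $(0,\nu_0,\omega_0,0)$, the map $\mathcal F$ vanishes. By the previous paragraph, its derivative in $(\nu,\omega,Z)$ is an isomorphism.

The implicit function theorem gives a zero of $\mathcal F$ for every small $\eps>0$. Then $Y=y^0+\eps W$ is nonconstant, has mean $y^0$, and satisfies $Y-y^0=\mathcal M_{\nu,\omega}V(Y)$. Let $\bar w$ be the mean of $V(Y)$, and let $\Xi$ be a periodic solution of
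\[
\omega\,\Xi'(\theta)=\int V\bigl(Y(\theta-\omega s)\bigr)K(ds)-\bar w .
\]
Comparing Fourier coefficients, we find $\Xi(\theta+\nu)-\Xi(\theta)=Y(\theta)-y^0$. Therefore
\[
x_i(t)=iy^0+\bar wt+\Xi(\omega t+\nu i)
\]
solves \eqref{eq:model}, with headways close to $y^0$. By comparison, $X(t,m)=my^0+V(y^0)t+O(1)$. But $\bar w\ne V(y^0)$, since $V$ is strictly convex or strictly concave near $y^0$.
\end{proof}

\subsection{Overshoot into a queue}

After subtracting $i\ell$ from $x_i$, the velocity function in (ii) becomes $V(y)=\min\{1,Ly_+\}$. We first consider a single car which approaches a fixed obstacle. The lemma below is a form of the classical oscillation criterion for delay equations \cite{herman,gl}.

\begin{lemma}\label{lem:overshoot}
Let $L\tau_*>1$. Let $\xi$ solve $\dot\xi(t)=\int V(-\xi(t-s))K(ds)$, with $\xi(t)=t$ for $t\le-1/L$. Then $\xi$ takes a positive value.
\end{lemma}

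\begin{proof}
Suppose that $\xi\le0$ for all times. At a first zero of $\xi$ we would have $\dot\xi>0$, because $\tau>0$. So $\xi<0$, and $U=V(-\xi)$ is positive and nonincreasing. For $t>-1/L$ it satisfies
\[
-\dot U(t)=L\int U(t-s)K(ds).
\]
Let $\beta=\liminf_{t\to\infty}(-\dot U/U)$, so that $\beta\ge L$. Choose $s_0>0$ with $k(2s_0)>0$. Integrating the equation over $[t,t+s_0]$ gives
\[
U(t)\ge Ls_0k(2s_0)\,U(t-s_0).
\]
Thus $U$ decays at most exponentially, and $\beta<\infty$. For every $s\ge0$ we have $\liminf_{t\to\infty}U(t-s)/U(t)\ge e^{\beta s}$. Fatou's lemma yields $\beta\ge L\int e^{\beta s}K(ds)$, which contradicts $L\tau_*>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Fix $\theta>0$ and $c_1>0$ with $\xi(\theta)=2c_1$. Choose, in this order,
\begin{gather*}
A_1=1+1/L,\qquad 0<\eps\le\min\{1,c_1e^{-L(\theta+A_1)}\},\\
A_2\ge\theta\ \text{ with }\int_{A_2-\theta}^\infty k\,ds\le\eps,\qquad G=A_1+A_2+1/L .
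\end{gather*}
Take $x_i(0)=\min\{0,Gi\}$ with constant headway histories. The cars $i\ge0$ never move, and $X\le0$ by comparison. All velocities lie in $[0,1]$.

Write $z_j=x_{-j}$, $p_j=\lim_{t\to\infty}z_j(t)$ and $t_j=p_{j-1}+jG$, so that $p_0=0$. We prove by induction on $j\ge1$ that
\begin{enumerate}[label=(\alph*)]
\item the headway of $z_j$ is at least $1/L$, and $z_j(t)=t-jG$, for $0\le t\le t_j-A_1$;
\item $z_j(t)\ge p_j-\eps$ for $t\ge t_j+A_2$;
\item $c_1\le p_j-p_{j-1}\le\tau$.
\end{enumerate}

For (a), it suffices to check that $z_{j-1}(t)-(t-jG)\ge1/L$ for $t\le t_j-A_1$. This is clear if $j=1$. If $j\ge2$, the induction hypothesis gives $t_j-t_{j-1}\ge G$. It also shows that the quantity in question
\begin{itemize}
\item equals $G$ up to time $t_{j-1}-A_1$;
\item is at least $G-A_1-A_2=1/L$ up to time $t_{j-1}+A_2$;
\item is at least $t_j-t-\eps$ afterwards.
\end{itemize}
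This proves (a).

From time $t_j-A_1$ on, the leader $z_{j-1}$ stays in $[p_{j-1}-\eps,p_{j-1}]$. The functions $z_j(t_j+\cdot)-p_{j-1}$ and $\xi$ agree at time $-A_1$, and until then both drivers have seen only headways with $V=1$. Gronwall's inequality gives
\[
|z_j(t_j+\theta)-p_{j-1}-\xi(\theta)|\le\eps e^{L(\theta+A_1)}\le c_1 .
\]
Hence $z_j(t_j+\theta)\ge p_{j-1}+c_1$. Let $t'\le t_j+\theta$ be the first time at which $z_j=p_{j-1}$. After $t'$ the headway of $z_j$ is nonpositive, so $\dot z_j(t)\le k(t-t')$. Integrating this bound gives (b) and (c).

We conclude that $z_j(t)\ge c_1j-1$ whenever $t\ge j(G+\tau)+A_2$. Since $X\le0$, the error grows linearly in time. Finally, the shifted headways are never smaller than $-\tau-1$. They are also at most $G+\tau$: by (a) they are at most $G$ up to time $t_j-A_1$, and they are at most $A_1$ afterwards. As $\ell>\tau+1$, the original headways stay in a compact subset of $(0,\infty)$.
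\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

For concave velocity functions, string stability decides whether a car-following model with reaction time has the LWR equation as its macroscopic limit. Without concavity it does not, and the more restrictive thresholds of \cite{fs,firozaly} are the best possible ones that depend only on $L$ and $K$.

Several questions remain. We have not treated the borderline case $2L\tau=1$, where the dissipation in Proposition~\ref{prop:entropy} degenerates. We do not claim that the rates $1/15$ and $1/4$ are optimal. The loss between them comes from the bound $M=C\sqrt T$ in \eqref{eq:M}, and a bound on the headways that is uniform in time would remove it.

For S-shaped velocity functions in the string stable range, Section~\ref{subsec:example} suggests a limit with nonclassical shocks, selected by a kinetic relation that depends on $K$. Identifying that limit is open. It would also be natural to extend Proposition~\ref{prop:entropy} to models in which the acceleration depends on the relative velocity.

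\end{document}
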